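\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,indentfirst}
\usepackage[margin=1.4in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{Complete reducibility of a dihedral subgroup of a simple algebraic group of type $E_7$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a simple algebraic group of type $E_7$ in characteristic $2$, and let $M$ be its subsystem subgroup of type $A_7$. Uchiyama proved that $M$ contains a dihedral group of order $14$ which is $G$-completely reducible but not $M$-completely reducible. We give a short proof, based on two $8\times 8$ matrices and one commutator of root elements. We then apply the same commutator to a rationality problem and to a problem on conjugacy classes of pairs.
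\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field and $G$ a connected reductive group over $k$. Following Serre~\cite{Serre}, we call a closed subgroup $H$ of $G$ \emph{$G$-completely reducible}, or \emph{$G$-cr}, if every parabolic subgroup of $G$ containing $H$ has a Levi subgroup containing $H$. Suppose that $H$ lies in a connected reductive subgroup $M$ of $G$, and that $(G,M)$ is a \emph{reductive pair}, meaning that $\Lie M$ has an $M$-stable complement in $\Lie G$. Bate, Martin, R\"ohrle and Tange showed that if $H$ is $G$-cr and its scheme-theoretic centralizer in $G$ is smooth, then $H$ is $M$-cr~\cite[Thm.~1.4]{BMRT}. They also showed, by an example in $G_2$, that smoothness cannot be omitted~\cite[Sec.~7]{BMRT}. Our purpose is to give a simple proof of the following theorem of Uchiyama~\cite[Thm.~1.1]{U1}.

\begin{thm}\label{main}
Suppose that $k$ has characteristic $2$ and that $G$ is simple of type $E_7$, of either isogeny type. There are a connected reductive subgroup $M<G$ of type $A_7$ and a subgroup $H<M$, dihedral of order $14$, such that $(G,M)$ is a reductive pair, $H$ is $G$-cr, and $H$ is not $M$-cr.
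\end{thm}

The proof in~\cite{U1} starts from a dihedral subgroup $K$ of the Weyl group. It tabulates the $63$ positive roots, computes the action of $K$ on $42$ of them, and reorders a product of $42$ root elements to control the centralizer of $K$ in a unipotent radical. A criterion from geometric invariant theory (GIT) then shows that a conjugate of $K$ is not $M$-cr. Further examples in $E_6$, $E_7$ and $E_8$ were obtained in~\cite{U2} by the same method, with the help of a computer.

We need no table of roots, no centralizer computation and no GIT. The point is to make the element of order $7$ diagonal. The method has three steps.
\begin{enumerate}
\item Write $K=\langle s,t\rangle$, with $s$ a diagonal matrix and $t$ a permutation matrix. Because $1+2+4=7$, there are two roots of $G$ which are trivial on $s$ and are swapped by $t$. Their root subgroups conjugate $K$ to $H=\langle s,tz\rangle$, where $z$ is a transvection.
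\item Observe that $H$ is not semisimple on $k^8$, so it is not $M$-cr.
\item Observe that $K$ is semisimple on $k^8$ and lies in a common Levi subgroup of $M$ and $G$. So $K$, and with it $H$, is $G$-cr.
\end{enumerate}

The device of conjugating an involution by two root elements that it swaps is due to Bate, Martin, R\"ohrle and Tange~\cite[Sec.~7]{BMRT}. Uchiyama used it in $E_6$~\cite[Sec.~3]{U2} and in $D_4$~\cite{U3}. The $D_4$ example, in which $H\cong S_3$ and $M$ has type $A_1^4$, is the closest to our Step~1. The reduction to a Levi subgroup in Step~3 is as in~\cite{U1}. Our contribution is to show that the $E_7$ example also comes from just two roots, and that the natural module of $M$ does the rest.

Step~1 has two further consequences. The first is~\cite[Thm.~1.10]{U1}. For groups defined over a subfield $k_0$ of $k$, one defines \emph{$G$-cr over $k_0$} by allowing only $k_0$-defined parabolic and Levi subgroups.

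\begin{thm}\label{rational}
Suppose that $k_0$ is nonperfect of characteristic $2$ and that $G$ is simple of type $E_7$ and split over $k_0$. Then some $k_0$-defined subgroup of $G$ is $G$-cr but not $G$-cr over $k_0$.
\end{thm}

The second concerns the action of $G$ on tuples by simultaneous conjugation.

\begin{thm}\label{conj}
Let $G$ be as in Theorem~\ref{main}, and let $M$ be its subsystem subgroup of type $A_7$. Some $G$-orbit in $G^2$ contains infinitely many $M$-orbits of $M^2$.
\end{thm}

This was stated for tuples of unspecified length in~\cite[Thm.~1.12]{U1}. It was withdrawn in~\cite[Sec.~1]{U2}, because the proof relied on a false lemma and the tuple chosen there does not work. We use a different tuple, modelled on the $G_2$ examples in~\cite[Ex.~7.15]{BMRT} and~\cite[Sec.~2]{BMR2}.

Section~2 collects standard facts and Section~3 proves Theorem~\ref{main}. Sections~4 and~5, which are not needed for the main theorem, prove Theorems~\ref{rational} and~\ref{conj}.

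\section{Preliminaries}

\subsection{Notation}
From now on $k$ has characteristic $2$. Subgroups are closed. Reductive groups need not be connected, so finite groups are reductive. We put $[x,y]=x^{-1}y^{-1}xy$. The standard basis of $V=k^8$ is $b_1,\dots,b_8$, and the matrix units are $E_{ij}$.

\subsection{Complete reducibility}
We quote two general facts. The first is~\cite[Prop.~3.2]{Serre}.

\begin{prop}\label{levi}
Let $L$ be a Levi subgroup of a parabolic subgroup of a connected reductive group $G$. A subgroup of $L$ is $G$-cr if and only if it is $L$-cr.
\end{prop}

The second is the description of parabolic and Levi subgroups of $SL(V)$ by flags and their splittings~\cite[Ex.~3.2.2(a)]{Serre}, transported along an isogeny~\cite[Lem.~2.12]{BMR}.

\begin{prop}\label{linear}
Let $\phi\colon SL(V)\to M$ be an isogeny and $K$ a subgroup of $SL(V)$. Then $\phi(K)$ is $M$-cr if and only if $V$ is a semisimple $K$-module.
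\end{prop}

\subsection{Root subgroups and the subgroup of type $A_7$}
Let $G$ be simple of type $E_7$, with maximal torus $T$, root system $\Psi$, root subgroups $U_\xi$ and root spaces $\mathfrak g_\xi$. Since $\Psi$ is simply laced, Chevalley's commutator formula reads as follows~\cite[32.5, 33.3]{Hum}.

\begin{lem}\label{comm}
Suppose that $\xi$, $\zeta$ and $\xi+\zeta$ are roots, and let $\epsilon_\xi,\epsilon_\zeta,\epsilon_{\xi+\zeta}$ be isomorphisms from the additive group onto their root subgroups. Then $U_{\xi+\zeta}$ commutes with $U_\xi$ and $U_\zeta$, and there is $\kappa\in k^*$ such that $[\epsilon_\xi(a),\epsilon_\zeta(b)]=\epsilon_{\xi+\zeta}(\kappa ab)$ for all $a,b\in k$.
\end{lem}

We use the usual model of $\Psi$ in the sum-zero hyperplane of $\mathbb R^8$~\cite[Ch.~4, Sec.~8.2]{CS}. It is the union of
\[
\Psi_0=\{e_i-e_j\mid i\ne j\}\quad\text{and}\quad
\Psi_1=\Bigl\{\rho_I=\tfrac12\Bigl(\sum_{i\in I}e_i-\sum_{j\notin I}e_j\Bigr)\Bigm| I\subset\{1,\dots,8\},\ |I|=4\Bigr\}.
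\]
The subsystem $\Psi_0=\Psi\cap\mathbb Z^8$ is closed. Hence
\[
M:=\langle T,U_\xi\mid \xi\in\Psi_0\rangle
\]
is connected reductive with root system $\Psi_0$~\cite[Thm.~13.6]{MT}. As $\dim T=7$, it is simple of type $A_7$.

\begin{lem}\label{pair}
$(G,M)$ is a reductive pair.
\end{lem}
\begin{proof}
The space $\bigoplus_{\zeta\in\Psi_1}\mathfrak g_\zeta$ is a $T$-stable complement to $\Lie M$. For $\xi\in\Psi_0$ and $\zeta\in\Psi_1$, the group $U_\xi$ maps $\mathfrak g_\zeta$ into the sum of the weight spaces of weights $\zeta+n\xi$, $n\ge0$. None of these weights lies in $\mathbb Z^8$, so the complement is $M$-stable.
\end{proof}

Let $\phi\colon SL(V)\to M$ be the simply connected cover, chosen so that the diagonal matrices map onto $T$ and $\{1+cE_{ij}\mid c\in k\}$ maps isomorphically onto $U_{e_i-e_j}$. In characteristic $2$ the group $SL_8(k)$ has trivial centre, so $\phi$ is bijective. We use it to write elements of $M$ as matrices.

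Permutation matrices have determinant $1$. They normalize $T$ and act on $\Psi$ by permuting the $e_i$, since they do so on the spanning set $\Psi_0$. For $d=\diag(d_1,\dots,d_8)\in T$ we have
\begin{equation}\label{value}
\rho_I(d)=\prod_{i\in I}d_i .
\end{equation}
Indeed, $2\rho_I$ is a sum of four roots in $\Psi_0$, which gives $\rho_I(d)^2=\prod_{i\in I}d_i\big/\prod_{j\notin I}d_j=\bigl(\prod_{i\in I}d_i\bigr)^2$, and square roots in $k$ are unique.

\section{The $E_7$ example}

\subsection{Step 1}
Let $\omega\in k$ be a primitive seventh root of unity. Define elements of $M$ by
\[
s=\diag(\omega,\omega^{-1},\omega^2,\omega^{-2},\omega^4,\omega^{-4},1,1),\qquad
t=(1\,2)(3\,4)(5\,6),\qquad z(c)=1+cE_{78},
\]
where $t$ is a permutation matrix and $c\in k$. Since $tst=s^{-1}$, the group $K:=\langle s,t\rangle$ is dihedral of order $14$.

Consider the roots $\alpha=\rho_{\{1,3,5,7\}}$ and $\beta=\rho_{\{2,4,6,7\}}$. They are swapped by $t$. Their sum is $e_7-e_8$, so $U_{\alpha+\beta}=\{z(c)\mid c\in k\}$. By~\eqref{value},
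\[
\alpha(s)=\omega^{1+2+4}=1,\qquad \beta(s)=\omega^{-1-2-4}=1 .
\]

\begin{prop}\label{key}
For each $c\in k$ there is $v\in G$ which commutes with $s$ and with $U_{\alpha+\beta}$, and satisfies $v^{-1}tv=tz(c)$.
\end{prop}
\begin{proof}
Fix an isomorphism $\epsilon_\alpha\colon k\to U_\alpha$ and put $\epsilon_\beta(a)=t\epsilon_\alpha(a)t\in U_\beta$. For $a\in k$, let $x=\epsilon_\alpha(a)$, $y=\epsilon_\beta(a)$ and $v=xy$. Then $v$ commutes with $s$ because $\alpha(s)=\beta(s)=1$, and with $U_{\alpha+\beta}$ by Lemma~\ref{comm}. We have $tvt=yx$, so the same lemma gives
\begin{equation}\label{identity}
v^{-1}tv=t\,(tvt)^{-1}v=t\,(yx)^{-1}xy=t\,[x,y]=t\,z(\kappa a^2),
\end{equation}
where $\kappa\ne0$ does not depend on $a$. Choose $a$ with $\kappa a^2=c$.
\end{proof}

\subsection{Step 2}
Put $H:=\langle s,\,tz(1)\rangle<M$. By Proposition~\ref{key}, $H$ is $G$-conjugate to $K$. In particular, it is dihedral of order $14$.

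\begin{prop}\label{notM}
$H$ is not $M$-cr.
\end{prop}
\begin{proof}
On the plane $V_0=\langle b_7,b_8\rangle$, the element $s$ acts trivially and $tz(1)$ acts as $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. So $V_0$ is an $H$-submodule of $V$ which is not semisimple. Hence $V$ is not semisimple, and Proposition~\ref{linear} applies.
\end{proof}

\subsection{Step 3}

\begin{prop}\label{Gcr}
$K$ is $G$-cr, and therefore so is $H$.
\end{prop}
\begin{proof}
On each of $\langle b_1,b_2\rangle$, $\langle b_3,b_4\rangle$ and $\langle b_5,b_6\rangle$, the element $s$ has two distinct eigenvalues and $t$ swaps the eigenlines. So these planes are simple $K$-modules. As $K$ acts trivially on $V_0$, the module $V$ is semisimple. By Proposition~\ref{linear}, $K$ is $M$-cr.

Now $K$ centralizes the torus $S=\{\diag(a,\dots,a,a^{-7})\mid a\in k^*\}$. The Levi subgroup $L=C_G(S)$ is generated by $T$ and the $U_\xi$ with $\xi$ trivial on $S$. By~\eqref{value}, each $\rho_I$ takes the values $a^{\pm4}$ on $S$, so it is not trivial there. Thus $L<M$, and $L=C_M(S)$ is a Levi subgroup of $M$ as well. Proposition~\ref{levi}, applied to $M$, shows that $K$ is $L$-cr. Applied to $G$, it then shows that $K$ is $G$-cr.
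\end{proof}

Lemma~\ref{pair} and Propositions~\ref{notM} and~\ref{Gcr} prove Theorem~\ref{main}.

\begin{rem}
The exponents $1,2,4$ were used only in that each is nonzero modulo $7$ and their sum is zero. Taking $\omega$ of any odd order $m\ge3$ and exponents $1,1,-2$, the same proof gives Theorem~\ref{main} with $H$ dihedral of order $2m$.
\end{rem}

\section{A rationality problem}

\begin{proof}[Proof of Theorem~\ref{rational}]
Take $T$ split over $k_0$, and take $\phi$ and $\epsilon_\alpha$ defined over $k_0$. Then $t$, $z$ and $\epsilon_\beta$ are defined over $k_0$, and the constant $\kappa$ in~\eqref{identity} lies in $k_0^*$. Choose $c\in k_0$ such that $c/\kappa$ is not a square in $k_0$, and put $H_c=\langle s,tz(c)\rangle$. The elements of $H_c$ are rational over the Galois extension $k_0(\omega)$, whose Galois group preserves $\langle s\rangle$ and fixes $tz(c)$. So $H_c$ is $k_0$-defined. It is $G$-cr by Propositions~\ref{key} and~\ref{Gcr}.

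Let $P$ be the $k_0$-defined parabolic subgroup given by the cocharacter $\mu(a)=\diag(1,\dots,1,a,a^{-1})$. It has the Levi subgroup $L_\mu=C_G(\mu(k^*))$, and the roots of its unipotent radical $R$ are
\[
e_7-e_8,\qquad e_7-e_i,\ \ e_i-e_8\quad(i\le6),\qquad \rho_I\quad(7\in I,\ 8\notin I).
\]
Only $\alpha$, $\beta$ and $\alpha+\beta$ among these are trivial on $s$. This is because the only triples of distinct nonzero residues modulo $7$ with sum zero are $\pm\{1,2,4\}$.

Since $K<L_\mu$ and $z(c)\in R$, we have $H_c<P$. Suppose that $H_c$ lies in a $k_0$-defined Levi subgroup of $P$. Then $uH_cu^{-1}<L_\mu$ for some $u\in R(k_0)$, by~\cite[V.20.5]{Borel}. Projecting from $P$ to $L_\mu$, we find that $u$ commutes with $s$ and that $u^{-1}tu=tz(c)$. Write $u$ as an ordered product of root elements. By uniqueness of this expression, only roots trivial on $s$ occur, so
\[
u=\epsilon_\alpha(a)\epsilon_\beta(b)z(d)\quad\text{with } a,b,d\in k_0 .
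\]
Now $(tut)^{-1}u=z(c)$, so $tut$ and $u$ agree modulo $U_{\alpha+\beta}$. This forces $a=b$. As $z(d)$ commutes with $t$, $U_\alpha$ and $U_\beta$, equation~\eqref{identity} gives $c=\kappa a^2$, contrary to the choice of $c$.
\end{proof}

\section{A problem of conjugacy classes}

\begin{proof}[Proof of Theorem~\ref{conj}]
For $c\in k$, put $\mathbf m_c=(sz(1),\,tz(c))\in M^2$. By Proposition~\ref{key}, every $\mathbf m_c$ is $G$-conjugate to $\mathbf m_0$.

Suppose that $g\in M$ conjugates $\mathbf m_c$ to $\mathbf m_{c'}$. Then $g$ commutes with $(sz(1))^8=s$, so it preserves the fixed space $V_0$ of $s$. On $V_0$, the pair $\mathbf m_c$ acts as $(1+N,\,1+cN)$, where $N=E_{78}|_{V_0}\neq0$. Hence $g|_{V_0}$ commutes with $N$ and conjugates $cN$ to $c'N$, so $c=c'$. The $\mathbf m_c$ therefore lie in distinct $M$-orbits.
\end{proof}

\end{document}
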